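\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\KV}{K_0\mathrm{Var}}
\newcommand{\Mhat}{\widehat{\mathcal{M}}}
\DeclareMathOperator{\Iv}{Iv}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
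\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Grothendieck classes and motivic equivalence]{Grothendieck classes and motivic equivalence\\ of quadrics and involution varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two quadrics over a field of characteristic zero have isomorphic Chow motives if and only if their classes in the Grothendieck ring of varieties agree up to $2$-power torsion. We also prove that the two halves of a Pfister form define quadrics with exactly the same class. As an application, we find all the $n\geq 3$ for which the Grothendieck class is a complete invariant over every such field. For the quadrics of $n$-dimensional forms, this happens if and only if $n$ is odd or $n\leq 6$. For the involution varieties of algebras of degree $n$, it happens if and only if $n$ is odd or $n=6$.
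\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be a field of characteristic zero. The {\em Grothendieck ring of varieties} $\KV(k)$ has one generator $[X]$ for each isomorphism class of $k$-varieties, and one relation $[X]=[Z]+[X\backslash Z]$ for each closed subvariety $Z\subset X$. We write $\bbL:=[\bbA^1]$, and denote by $\Mhat_k$ the completion of $\KV(k)[\bbL^{-1}]$ along the dimension filtration; consult \cite{CNS}.

Using noncommutative motives, Tabuada \cite[Thm.~1.1]{Tabuada} proved that the Grothendieck class of a quadric determines the dimension, the discriminant, the even Clifford algebra and the absolute values of the signatures of the underlying form. He obtained a parallel result for involution varieties. He deduced that the class determines the variety in situations where these invariants are classifying, for instance for quadrics of dimension $\leq 2$ and for quadrics over local or global fields. Products of conics had been treated earlier by Koll\'ar \cite{Kollar}. These results lead to the following question:

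\smallskip

{\em Question: Does the Grothendieck class determine a quadric, or an involution variety, over an arbitrary field? If it does not, what exactly does it remember?}

\smallskip

\noindent
We answer the first part in every dimension. We answer the second part up to $2$-power torsion for quadrics, and in the ring $\Mhat_k$ for involution varieties.

\subsection*{Statement of results - quadrics}
All quadratic forms are non-degenerate. Given a form $q\colon V\to k$, we write $Q_q\subset\bbP(V)$ for its quadric and $w(q)$ for its Witt index. Two forms $q$ and $q'$ are called {\em motivically equivalent} if $\dim(q)=\dim(q')$ and $w(q_l)=w(q'_l)$ for every field extension $l/k$. By a theorem of Vishik \cite[Thm.~4.18]{Vishik} (see also \cite{Karpenko}), this holds if and only if $Q_q$ and $Q_{q'}$ have isomorphic integral Chow motives.

\begin{theorem}\label{thm:main}
Let $q$ and $q'$ be quadratic forms of dimension $\geq 3$, and let $\Delta:=[Q_q]-[Q_{q'}]\in\KV(k)$. The following conditions are equivalent:
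\begin{itemize}
\item[(a)] The forms $q$ and $q'$ are motivically equivalent.
\item[(b)] We have $2^N\Delta=0$ for some integer $N\geq 0$.
\item[(c)] We have $f(\bbL)\Delta=0$ for some non-zero polynomial $f\in\bbZ[t]$.
\item[(d)] The image of $\Delta$ in $\Mhat_k$ is zero.
\end{itemize}
The integer $N$ can be chosen to depend only on $\dim(q)$. Moreover, if $\bbL^r\Delta=0$ for some $r\geq 0$, then $\Delta=0$.
\end{theorem}

\begin{remark}[Comparison with earlier work]
Motivically equivalent forms share all the invariants of \cite[Thm.~1.1]{Tabuada}; consult \cite{Izhboldin,Hoffmann}. Condition (a) is strictly stronger. For example, over $\bbC(x_1,x_2,x_3)$ those invariants do not separate the anisotropic form $\bigotimes_{i=1}^3\langle 1,x_i\rangle$ from the hyperbolic form of dimension $8$.

The necessity of (a) is the easy half of Theorem \ref{thm:main}. It follows by reading the Tate trace of De Clercq and Qu\'eguiner-Mathieu \cite{DQ} as an additive invariant of varieties. The substance of the theorem is the converse, and above all (a)~$\Rightarrow$~(b), which passes from motives back to varieties.
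\end{remark}

For forms that are complementary in a Pfister form, we obtain an equality with no torsion ambiguity:

\begin{theorem}\label{thm:Pfister}
Let $\pi$ be a Pfister form, and let $q$ and $q'$ be quadratic forms of the same dimension $\geq 3$.
\begin{itemize}
\item[(i)] If $q\perp q'$ is similar to $\pi$, then $[Q_q]=[Q_{q'}]$ in $\KV(k)$.
\item[(ii)] If $q\perp r\simeq\pi\simeq q'\perp r'$ and $[Q_r]=[Q_{r'}]$, then $[Q_q]=[Q_{q'}]$ in $\KV(k)$.
\end{itemize}
\end{theorem}

Forms as in item (i) are called {\em half-neighbors}. It is known from the work of Izhboldin and Hoffmann that they are motivically equivalent and need not be similar; consult \cite{Izhboldin,Hoffmann0,Hoffmann}. The examples below are of the same kind as theirs. What is new is the equality of the Grothendieck classes.

Theorems \ref{thm:main} and \ref{thm:Pfister}, together with Izhboldin's Theorem \ref{thm:Izhboldin} below, have the following applications:

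\begin{theorem}\label{thm:applications}
Let $n\geq 3$ be an integer.
\begin{itemize}
\item[(i)] Assume that $n$ is odd or that $n\leq 6$. If $\dim(q)=n$ and $[Q_q]=[Q_{q'}]$, then $Q_q\simeq Q_{q'}$.
\item[(ii)] Assume that $n$ is even and $n\geq 8$. Over each one of the fields $\bbQ(x)$, $\bbR(\!(x)\!)(\!(y)\!)$ and $k(x_1,x_2,x_3,x_4)$, there exist $n$-dimensional forms $q$ and $q'$ such that $[Q_q]=[Q_{q'}]$ and $Q_q\not\simeq Q_{q'}$. Over the first two fields, these forms can be chosen anisotropic whenever $8$ divides $n$.
\end{itemize}
\end{theorem}

\begin{example}[Quadrics over $\bbQ(x)$]
Let $y:=x^2-2$. The anisotropic forms
$$\langle 1,1,1,1,x,x,y,xy\rangle\qquad\text{and}\qquad\langle x,x,y,y,y,xy,xy,xy\rangle$$
define non-isomorphic quadrics in $\bbP^7$ with the same class in $\KV(\bbQ(x))$. Thus, Tabuada's result for number fields already fails after adjoining one variable to $\bbQ$.
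\end{example}

\begin{remark}[Hasse number]
In \cite[Thm.~1.3(ii)]{Tabuada}, the class is shown to determine the quadric when $I(k)^3$ is torsion-free. For even-dimensional forms over formally real fields, the Hasse number is moreover assumed to be finite. The Witt ring of $\bbR(\!(x)\!)(\!(y)\!)$ is torsion-free, so Theorem \ref{thm:applications}(ii) shows that this extra assumption cannot be dropped.
\end{remark}

\begin{remark}[What remains open]
We do not know whether one can always take $N=0$ in Theorem \ref{thm:main}. One can when $\dim(q)$ is odd or $\leq 6$, and for the pairs of Theorem \ref{thm:Pfister}. Additive torsion in the Grothendieck ring has recently been announced \cite{Torsion}, so the factor $2^N$ cannot be discarded on general grounds. The analogous equality for Severi-Brauer varieties is the Motivic Amitsur Conjecture of Lin, Sechin and Shinder \cite[Conj.~1.1]{LSS}, who study stable isomorphisms between the Chow motives of projective homogeneous varieties.
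\end{remark}

\subsection*{Statement of results - involution varieties}
Let $(A,\ast)$ be a central simple $k$-algebra with an orthogonal involution, and let $\Iv(A,\ast)\subset\SB(A)$ be its involution variety; consult \cite{KMRT,Tao}. When $A$ is split, $\ast$ is adjoint to a quadratic form $q$ and $\Iv(A,\ast)\simeq Q_q$. In this case we set $w(A,\ast):=w(q)$. When $A$ is not split, we set $w(A,\ast):=0$. Thus $\Iv(A,\ast)$ has a rational point if and only if $w(A,\ast)>0$.

\begin{theorem}\label{thm:main-1}
Let $(A,\ast)$ and $(A',\ast')$ be central simple $k$-algebras of degree $\geq 3$ with orthogonal involutions, and let $\Delta:=[\Iv(A,\ast)]-[\Iv(A',\ast')]$. The following conditions are equivalent:
\begin{itemize}
\item[(a)] We have $\deg(A)=\deg(A')$, and $w(A_l,\ast_l)=w(A'_l,\ast'_l)$ for every field extension $l/k$.
\item[(b)] We have $f(\bbL)\Delta=0$ for some non-zero polynomial $f\in\bbZ[t]$.
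\item[(c)] The image of $\Delta$ in $\Mhat_k$ is zero.
\end{itemize}
When these conditions hold and $\deg(A)\geq 5$, we have $A\simeq A'$. Moreover, if $\bbL^r\Delta=0$ for some $r\geq 0$, then $\Delta=0$.
\end{theorem}

For two involutions on the same algebra, condition (a) is known to characterize when the involution varieties have isomorphic Chow motives with $\bbF_2$-coefficients; consult \cite{DQZ,DQ}. For non-split algebras, we do not know whether (a) forces $\Delta$ to be torsion.

\begin{theorem}\label{thm:applications-1}
Let $n\geq 3$ be an integer.
\begin{itemize}
\item[(i)] Assume that $n$ is odd or that $n=6$. If $\deg(A)=n$ and $[\Iv(A,\ast)]=[\Iv(A',\ast')]$, then $\Iv(A,\ast)\simeq\Iv(A',\ast')$.
\item[(ii)] For every other value of $n$, this implication fails over some field of characteristic zero.
\end{itemize}
\end{theorem}

The failure in degree $4$ is due to Koll\'ar \cite{Kollar}, and Tabuada \cite{Tabuada} showed that it occurs only for products of two conics. In degree $6$ we prove that orthogonal involutions which become isomorphic after generic splitting of the algebra are already isomorphic (Proposition \ref{prop:six}). This answers, in that degree, a question of Qu\'eguiner-Mathieu and Tignol \cite[Question~2]{QT}. In degree $6$ they settled the case of trivial discriminant, and the case where $(A,\ast)$ becomes split and hyperbolic over a quadratic extension. They also gave counterexamples in degrees $8$ and $12$.

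\section{Preliminaries}
All fields of definition have characteristic zero. The class of a separated scheme of finite type is, by definition, the class of its reduction. Given $a\in\KV(k)$ and a field extension $l/k$, we write $a_l$ for the image of $a$ in $\KV(l)$. The hyperbolic plane is denoted by $\bbH$. Finally, we set $p_e(t):=1+t+\cdots+t^{e-1}$, so that $p_0=0$ and $[\bbP^{e-1}]=p_e(\bbL)$.

\subsection{Motivic equivalence}
\begin{theorem}[Izhboldin \cite{Izhboldin}]\label{thm:Izhboldin}
Two motivically equivalent quadratic forms whose dimension is odd or $\leq 6$ are similar.
\end{theorem}
Recall also that two forms of dimension $\geq 3$ are similar if and only if their quadrics are isomorphic.

\subsection{Fiberwise computations}
The following principle is standard.
\begin{lemma}\label{lem:fiber}
Let $Y$ be a variety.
\begin{itemize}
\item[(i)] Let $Z_1,\ldots,Z_s$ be varieties over $Y$ and $n_1,\ldots,n_s$ integers. If $\sum_i n_i[(Z_i)_y]=0$ in $\KV(k(y))$ for every point $y$ of the scheme $Y$, then $\sum_i n_i[Z_i]=0$ in $\KV(k)$.
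\item[(ii)] Let $a\in\KV(k)$. If $a_l=0$ for every field extension $l/k$ with $Y(l)\neq\emptyset$, then $[Y]\,a=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\eta$ be a generic point of $Y$. The relation over $k(\eta)$ is a consequence of finitely many isomorphisms and scissor relations. These spread out over an open neighborhood $U$ of $\eta$, so that $\sum_i n_i[Z_i\times_YU]=0$ in $\KV(k)$. Item (i) follows by Noetherian induction. Item (ii) is the case of constant families.
\end{proof}

\subsection{Isotropic Grassmannians}
Given an $n$-dimensional form $q$, let $X_j(q)$ be the variety of its totally isotropic subspaces of dimension $j$. Thus $X_0(q)$ is a point, $X_1(q)=Q_q$, and $X_j(q)=\emptyset$ for $j>n/2$. The next lemma records the usual relative cell decomposition; compare with \cite{Cellular}.

\begin{lemma}\label{lem:cells}
If $q\simeq\bbH\perp q_1$ has dimension $n$ and $1\leq j\leq n/2$, then
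$$[X_j(q)]=(1+\bbL^{n-1-j})[X_{j-1}(q_1)]+\bbL^j[X_j(q_1)]\,.$$
\end{lemma}
\begin{proof}
Choose an isotropic vector $v\neq 0$ and identify $q_1$ with the form induced on $v^\perp/\langle v\rangle$. We sort the subspaces $W\in X_j(q)$ into three strata, and compute each one with Lemma \ref{lem:fiber}(i).

The subspaces containing $v$ form a copy of $X_{j-1}(q_1)$.

The subspaces with $v\notin W\subset v^\perp$ map to $X_j(q_1)$. The fiber over $\overline{W}$ consists of the complements of $\langle v\rangle$ in the preimage of $\overline{W}$, and is an affine space of dimension $j$. This stratum has class $\bbL^j[X_j(q_1)]$.

If $W\not\subset v^\perp$, then $v\notin W$, and $W_0:=W\cap v^\perp$ belongs to the second stratum of $X_{j-1}(q)$. The fiber over $W_0$ consists of the isotropic lines of $W_0^\perp/W_0$ which are not orthogonal to the image of $v$. This is the big cell of an isotropic quadric of dimension $n-2j$, hence an affine space. The third stratum therefore has class $\bbL^{n-2j}\bbL^{j-1}[X_{j-1}(q_1)]$.
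\end{proof}

Iterating the case $j=1$ gives, for every form $\varphi$ and every $e\geq 1$, the known formula
\begin{equation}\label{eq:hyperbolic}
[Q_{\varphi\perp e\bbH}]=p_e(\bbL)\big(1+\bbL^{\dim(\varphi)+e-1}\big)+\bbL^e[Q_\varphi]\,.
\end{equation}

\subsection{Tate trace}
Let $\bbZ(-1)$ be the Lefschetz motive. Given an integral Chow motive $M$, let $r_i(M)$ be the rank of the reduction modulo $2$ of the composition pairing
$$\Hom(\bbZ(-i),M)\times\Hom(M,\bbZ(-i))\longrightarrow\bbZ\,.$$
For the motive of a smooth projective variety $X$, this is the intersection pairing $CH^i(X)\times CH_i(X)\to\bbZ$. The rank is finite because cycles modulo numerical equivalence form a finitely generated group. The polynomial $\sum_ir_i(M)t^i$, which encodes the Tate trace of \cite{DQ}, is additive on direct sums and gets multiplied by $t$ when $M$ is tensored with $\bbZ(-1)$. Composing it with the motivic measure with values in Chow motives (consult \cite{Bittner}), we obtain an additive map
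$$\tau\colon\KV(k)[\bbL^{-1}]\longrightarrow\bbZ[t,t^{-1}]\qquad\text{with}\qquad\tau(1)=1,\quad\tau(\bbL a)=t\,\tau(a)\,.$$
By resolution of singularities, the class of any variety $X$ is a linear combination of classes of smooth projective varieties of dimension $\leq\dim(X)$. Hence $\tau([X]\bbL^{-i})$ has degree $\leq\dim(X)-i$. It follows that $\tau$ vanishes on the kernel of the map to $\Mhat_k$.

\begin{lemma}\label{lem:trace}
Let $n:=\deg(A)\geq 3$ and $w:=w(A,\ast)$. Then $\tau([\Iv(A,\ast)])=p_w(t)(1+t^{n-1-w})$.
\end{lemma}
\begin{proof}
If all the closed points of a smooth projective variety $X$ have even degree, then $\tau([X])=0$. This applies to $\Iv(A,\ast)$ when $A$ is not split, because $\ind(A)$ is then even. By Springer's theorem on extensions of odd degree, it also applies to anisotropic quadrics. The remaining case follows from \eqref{eq:hyperbolic}.
\end{proof}

\subsection{Adams operation}
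Given a quasi-projective variety $X$, set $\psi([X]):=2[\Sym^2X]-[X]^2$; compare with \cite{Gorsky}. If $Z\subset X$ is closed with complement $U$, then $[\Sym^2X]=[\Sym^2Z]+[Z][U]+[\Sym^2U]$. Since $\KV(k)$ can be presented using quasi-projective varieties only, $\psi$ extends to an additive endomorphism of $\KV(k)$.

The reduced fibers of $\Sym^2(X\times\bbA^1)\to\Sym^2X$ are affine planes: they are quadratic Weil restrictions of $\bbA^1$ away from the diagonal, and copies of $\Sym^2\bbA^1$ over the diagonal. Hence $[\Sym^2(X\times\bbA^1)]=\bbL^2[\Sym^2X]$, which is a special case of Totaro's lemma \cite[Lem.~4.4]{Gottsche}. Consequently,
\begin{equation}\label{eq:semilinear}
\psi(f(\bbL)\,a)=f(\bbL^2)\,\psi(a)\qquad\text{for all }f\in\bbZ[t]\text{ and }a\in\KV(k)\,.
\end{equation}

\section{Annihilation property}
The following result is the heart of the article:

\begin{theorem}[Annihilation]\label{thm:annihilation}
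For every $n\geq 1$, there exist a monic polynomial $F_n\in\bbZ[t]$ with $F_n(0)=1$ and an integer $N_n\geq 0$ with the following property. If $q$ and $q'$ are motivically equivalent $n$-dimensional forms over a field of characteristic zero, then $\Delta:=[Q_q]-[Q_{q'}]$ satisfies:
\begin{itemize}
\item[(i)] $F_n(\bbL)\Delta=0$.
\item[(ii)] $2^{N_n}\Delta=0$.
\end{itemize}
\end{theorem}

The proof has three ingredients. The first one extends to quadrics the device of multiplying by a variety over which everything splits, used for conics in \cite{Kollar} and for Severi-Brauer varieties in \cite[\S1.1]{LSS}. For $n\geq 3$, consider the monic polynomial with constant term $1$
$$P_n(t):=\prod_{i=1}^{\lfloor n/2\rfloor}(1+t^{n-1-i})\,.$$

\begin{proposition}\label{prop:annihilator}
Let $q$ and $q'$ be forms of dimension $n\geq 3$ which become isotropic over the same field extensions. Let $a$ belong to the ideal of $\KV(k)$ generated by $[Q_q]$ and $[Q_{q'}]$, and assume that $a_l=0$ whenever $q_l$ is isotropic. Then
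$$[Q_q]\,a=[Q_{q'}]\,a=0\qquad\text{and}\qquad P_n(\bbL)\,a=0\,.$$
\end{proposition}
\begin{proof}
Lemma \ref{lem:fiber}(ii) gives $[Q_{q'}]\,a=0$ and $[X_j(q)]\,a=0$ for every $j\geq 1$. Let $m:=\lfloor n/2\rfloor$, and set
$$c_j(t):=(-1)^j\,t^{j(j-1)/2}\prod_{i=j+1}^m(1+t^{n-1-i})\,,\qquad\qquad\varepsilon:=\sum_{j=0}^mc_j(\bbL)[X_j(q)]\,.$$
Since $c_0=P_n$, we have $\varepsilon a=P_n(\bbL)\,a$.

Suppose that $q_l\simeq\bbH\perp q_1$. Using Lemma \ref{lem:cells} and the fact that $X_m(q_1)=\emptyset$, we obtain
$$\varepsilon_l=\sum_{j=0}^{m-1}\Big(\bbL^jc_j(\bbL)+(1+\bbL^{n-2-j})\,c_{j+1}(\bbL)\Big)[X_j(q_1)]\,.$$
Every coefficient vanishes by the definition of the $c_j$. Hence $\varepsilon_l=0$, and Lemma \ref{lem:fiber}(ii) gives $\varepsilon[Q_q]=\varepsilon[Q_{q'}]=0$. Therefore $\varepsilon a=0$.
\end{proof}

The second ingredient comes from sending a pair of points to the line joining them, as Galkin and Shinder \cite{GS} do for cubic hypersurfaces.

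\begin{proposition}\label{prop:Adams}
For every form $q\colon V\to k$ of dimension $n\geq 3$, we have
$$\psi([Q_q])=2[\Gr(2,n)]+[Q_q]^2-2\,p_{n-1}(\bbL)[Q_q]\,.$$
\end{proposition}
\begin{proof}
Write $Q:=Q_q$. Let $U$ be the complement of the diagonal in $Q\times Q$, let $\overline{U}$ be its quotient by the exchange of factors, and let $Z$ be the variety of pairs $(x,\ell)$, where $\ell\subset\bbP(V)$ is a line and $x\in Q\cap\ell$. Then
$$[U]=[Q]^2-[Q]\,,\qquad[\overline{U}]=[\Sym^2Q]-[Q]\,,\qquad[Z]=p_{n-1}(\bbL)[Q]\,.$$
These three varieties map to the Grassmannian $\Gr(2,V)$. Over a point $\ell$ of this scheme, the classes of their fibers in $\KV(k(\ell))$ are as follows:
$$\begin{array}{l|ccc}
 & [\overline{U}_\ell] & [U_\ell] & [Z_\ell]\\ \hline
Q\cap\ell\text{ is \'etale of degree }2 & 1 & [Q\cap\ell] & [Q\cap\ell]\\
Q\cap\ell\text{ is a double point} & 0 & 0 & 1\\
\ell\subset Q & \bbL^2 & \bbL^2+\bbL & \bbL+1
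\end{array}$$
In each case, $[\overline{U}_\ell]=1+[U_\ell]-[Z_\ell]$. By Lemma \ref{lem:fiber}(i), we get $[\overline{U}]=[\Gr(2,n)]+[U]-[Z]$. In other words, $[\Sym^2Q]=[\Gr(2,n)]+[Q]^2-p_{n-1}(\bbL)[Q]$, which gives the formula.
\end{proof}

The third ingredient is arithmetic.

\begin{lemma}\label{lem:ideal}
Let $n\geq 4$ be even. Let $\mathfrak{a}_n$ be the smallest ideal of $\bbZ[t]$ which contains $P_n$ and is stable under the map $f(t)\mapsto 2\,p_{n-1}(t)f(t^2)$. Then $\mathfrak{a}_n$ contains a power of $2$.
\end{lemma}
\begin{proof}
Suppose not. Then $\mathfrak{a}_n$ is contained in a maximal ideal of $\bbZ[1/2][t]$. Hence, for some odd prime $p$, the set $\Sigma\subset\overline{\bbF}_p$ of common zeros of $\mathfrak{a}_n$ is non-empty.

Let $\zeta\in\Sigma$. Since $P_n(\zeta)=0$, some power of $\zeta$ equals $-1$, so $\zeta$ has even multiplicative order. Since $n-1$ is odd, we have $\zeta^{n-1}\neq 1$, and hence $p_{n-1}(\zeta)\neq 0$. The stability of $\mathfrak{a}_n$ now shows that $f(\zeta^2)=0$ for every $f\in\mathfrak{a}_n$, that is, $\zeta^2\in\Sigma$. Squaring repeatedly, we reach an element of $\Sigma$ of odd order. This is a contradiction.
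\end{proof}

\subsection*{Proof of Theorem \ref{thm:annihilation}}
We argue by induction on $n$, over all fields at once. When $n=1$, both quadrics are empty. When $n=2$, they are the spectra of two quadratic \'etale algebras with the same splitting fields, so they are isomorphic. In these cases we take $F_n=1$ and $N_n=0$.

Let $n\geq 3$, and let $l/k$ be an extension over which $q$ is isotropic. Then $q_l\simeq\bbH\perp q_1$ and $q'_l\simeq\bbH\perp q'_1$, where $q_1$ and $q'_1$ are motivically equivalent forms of dimension $n-2$ over $l$. By \eqref{eq:hyperbolic},
\begin{equation}\label{eq:step}
\Delta_l=\bbL\,([Q_{q_1}]-[Q_{q'_1}])\,.
\end{equation}

\noindent
{\bf Proof of item (i).} By \eqref{eq:step} and induction, Proposition \ref{prop:annihilator} applies to $a:=F_{n-2}(\bbL)\Delta$. Hence we can take $F_n:=P_nF_{n-2}$.

\medskip

\noindent
{\bf Proof of item (ii).} When $n$ is odd, we have $\Delta=0$ by Theorem \ref{thm:Izhboldin}. Assume that $n$ is even. By \eqref{eq:step} and induction, Proposition \ref{prop:annihilator} applies to $a:=2^{N_{n-2}}\Delta$. Thus $a$ is annihilated by $[Q_q]$, $[Q_{q'}]$ and $P_n(\bbL)$. Subtracting the formulas of Proposition \ref{prop:Adams} for $q$ and $q'$, and multiplying by $2^{N_{n-2}}$, we obtain
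$$\psi(a)=([Q_q]+[Q_{q'}])\,a-2\,p_{n-1}(\bbL)\,a=-2\,p_{n-1}(\bbL)\,a\,.$$
If $f(\bbL)\,a=0$, then applying $\psi$ and using \eqref{eq:semilinear} gives $2\,p_{n-1}(\bbL)f(\bbL^2)\,a=0$. Therefore the ideal $\{f\in\bbZ[t]\,|\,f(\bbL)\,a=0\}$ contains $\mathfrak{a}_n$. By Lemma \ref{lem:ideal}, it contains $2^c$ for some integer $c$ depending only on $n$. We take $N_n:=N_{n-2}+c$.\qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:main-1}}
\noindent
{\bf Proof of Theorem \ref{thm:main-1}.} Write $X:=\Iv(A,\ast)$ and $X':=\Iv(A',\ast')$.

Conditions (b) and (c) are preserved by field extensions, and each of them implies that $\tau(\Delta)=0$. Hence, under either condition, $\tau([X_l])=\tau([X'_l])$ for every $l/k$. By Lemma \ref{lem:trace}, the polynomial $\tau([X_l])$ takes the value $2w(A_l,\ast_l)$ at $t=1$, and it has degree $\deg(A)-2$ when $l=\overline{k}$. This proves (a).

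Conversely, assume (a). Let $n:=\deg(A)$ and $S:=\SB(A)\times\SB(A')$. If $S(l)\neq\emptyset$, then $X_l$ and $X'_l$ are the quadrics of two motivically equivalent forms. Theorem \ref{thm:annihilation}(i) and Lemma \ref{lem:fiber}(ii) then give
$$[S]\,F_n(\bbL)\Delta=0\,.$$
On the other hand, if $X$ or $X'$ has an $l$-point, then both do by (a). In this case $A_l$ and $A'_l$ are split, so that $[S]_l=p_n(\bbL)^2$. By Lemma \ref{lem:fiber}(ii), the class $[S]-p_n(\bbL)^2$ annihilates $[X]$ and $[X']$, and hence $\Delta$. Combining these two facts, we obtain
\begin{equation}\label{eq:killed}
f(\bbL)\Delta=0\,,\qquad\text{where }f:=p_n^2F_n\text{ is monic and }f(0)=1\,.
\end{equation}
This proves (b). It also proves (c), because a monic polynomial in $\bbL$ is invertible in $\Mhat_k$.

Suppose next that $\bbL^r\Delta=0$. Then (b) holds, hence so do (a) and \eqref{eq:killed}. Since $f(0)=1$, the polynomials $f$ and $t^r$ generate the unit ideal of $\bbZ[t]$. Therefore $\Delta=0$.

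Finally, assume (a) and $n\geq 5$. Let $F$ be the function field of $\SB(A)$, and $l$ the function field of the quadric $X_F$. Since $X(l)\neq\emptyset$, the algebra $A'_l$ is split. The map $\Br(F)\to\Br(l)$ is injective, because the geometric Picard group of a quadric of dimension $\geq 3$ is generated by the hyperplane class. Hence $A'_F$ is split, and Amitsur's theorem \cite[Thm.~5.4.1]{GilleSzamuely} shows that $[A']$ is a multiple of $[A]$ in $\Br(k)$. By symmetry, $[A]$ is a multiple of $[A']$. Both classes have order $\leq 2$, so they are equal. As the degrees agree, $A\simeq A'$.\qed

\medskip

\noindent
{\bf Proof of Theorem \ref{thm:main}.} The equivalence of (a), (c) and (d), and the assertion on $\bbL^r\Delta$, form the split case of Theorem \ref{thm:main-1}. The implication (a)~$\Rightarrow$~(b), with $N$ depending only on the dimension, is Theorem \ref{thm:annihilation}(ii). For (b)~$\Rightarrow$~(c), take $f=2^N$.\qed

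\section{Proof of Theorem \ref{thm:Pfister}}
We use two classical properties of Pfister forms \cite[Chap.~X]{Lam}: every non-zero value of a Pfister form is a similarity factor, and an isotropic Pfister form is hyperbolic. The next identity is a counterpart of Rost's motivic decomposition of Pfister neighbors \cite{Rost}. As in the work of Kuznetsov and Shinder \cite{KS}, it is obtained by computing the class of a family of quadrics in two ways.

\begin{proposition}\label{prop:complement}
Let $\pi\simeq q\perp r$ be a Pfister form of dimension $2h$, with $e:=\dim(r)\geq 1$. Let $S_\pi$ be the affine quadric $(\pi=1)$. Then
\begin{equation}\label{eq:complement}
\bbL^e[Q_q]-\bbL^h[Q_r]=[Q_\pi]+p_e(\bbL)\big([S_\pi]-1-\bbL^{2h-1}\big)\,.
\end{equation}
In particular, the left-hand side depends only on $\pi$ and $e$.
\end{proposition}
\begin{proof}
Consider the quadric $Y:=Q_{\pi\perp -r}=\{[u:v]\,|\,\pi(u)=r(v)\}$. Since $\pi\perp -r\simeq q\perp e\bbH$, formula \eqref{eq:hyperbolic} gives
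$$[Y]=p_e(\bbL)(1+\bbL^{2h-1})+\bbL^e[Q_q]\,.$$
The locus $v=0$ in $Y$ is $Q_\pi$. Its complement maps to $\bbP^{e-1}$ by $[u:v]\mapsto[v]$. Take a point of $\bbP^{e-1}$ with residue field $l$, represented by a vector $v\in l^e$. The fiber over it is the affine quadric $(\pi=r(v))$ over $l$.

If $r(v)\neq 0$, then $r(v)$ is a value of $\pi_l$, hence a similarity factor. The fiber is then isomorphic to $(S_\pi)_l$.

If $r(v)=0$, then $\pi_l$ is isotropic, hence isometric to $\sum_{i=1}^hx_iy_i$. Projecting to the $x$-coordinates, we see that $(\pi=1)$ has class $(\bbL^h-1)\bbL^{h-1}$, while $(\pi=0)$ has class $(\bbL^h-1)\bbL^{h-1}+\bbL^h$. The fiber then has class $[S_\pi]_l+\bbL^h$.

By Lemma \ref{lem:fiber}(i), it follows that $[Y]=[Q_\pi]+p_e(\bbL)[S_\pi]+\bbL^h[Q_r]$. Comparing the two expressions for $[Y]$ gives \eqref{eq:complement}.
\end{proof}

\noindent
{\bf Proof of item (i).} After rescaling both forms, we may assume that $q\perp q'\simeq\pi$. Let $h:=\dim(q)$. Being a Pfister form, $\pi$ also has a decomposition $\pi\simeq\rho\perp\lambda\rho$ with $\lambda\in k^\times$. For this decomposition the left-hand side of \eqref{eq:complement} is zero, because $e=h$ and $Q_\rho=Q_{\lambda\rho}$. It is therefore zero for the decomposition $q\perp q'$ as well, that is, $\bbL^h([Q_q]-[Q_{q'}])=0$. The last assertion of Theorem \ref{thm:main} yields $[Q_q]=[Q_{q'}]$.

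\medskip

\noindent
{\bf Proof of item (ii).} Let $e:=\dim(r)=\dim(r')$; the case $e=0$ is trivial. Proposition \ref{prop:complement} gives
$$\bbL^e([Q_q]-[Q_{q'}])=\bbL^h([Q_r]-[Q_{r'}])=0\,,$$
and we conclude as in item (i).\qed

\section{Proof of Theorem \ref{thm:applications}}
\noindent
{\bf Proof of item (i).} The forms $q$ and $q'$ are motivically equivalent by Theorem \ref{thm:main}, and hence similar by Theorem \ref{thm:Izhboldin}.

\medskip

\noindent
{\bf Proof of item (ii).} Adding a hyperbolic plane to two forms of the same dimension preserves the equality of their classes, by \eqref{eq:hyperbolic}. It also preserves non-similarity, by Witt cancellation. So it suffices to find anisotropic examples of every dimension $8m$ over the first two fields, and one example of dimension $8$ over the third.

Consider first the field $\bbR(\!(x)\!)(\!(y)\!)$, or the field $\bbQ(x)$ with $y:=x^2-2$. Each of them has four orderings with the following two properties: the pair $(x,y)$ has signs $(+,+)$, $(+,-)$, $(-,+)$, $(-,-)$ at these orderings, and every non-zero element is negative at an even number of them. For $\bbR(\!(x)\!)(\!(y)\!)$, this holds because every square class is represented by some $\pm x^iy^j$. For $\bbQ(x)$, place $x$ infinitesimally to the left or to the right of $\pm\sqrt{2}$. A rational function with rational coefficients has the same order of vanishing at $\sqrt{2}$ and at $-\sqrt{2}$, so it changes sign at both points or at neither.

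Let $\varphi(a,b,c,d)$ be the diagonal form in which $1,x,y,xy$ occur with multiplicities $a,b,c,d$. For $m\geq 1$, set
$$q_m:=\varphi(2m+2,\,2m,\,2m-1,\,2m-1)\,,\qquad q'_m:=\varphi(2m-2,\,2m,\,2m+1,\,2m+1)\,.$$
These forms have dimension $8m$. Their signatures at the four orderings are $(8m,4,2,2)$ and $(8m,-4,-2,-2)$, respectively. Both forms are definite at the first ordering, hence anisotropic. They are not similar, since a scalar $\lambda$ with $q'_m\simeq\lambda q_m$ would be negative at exactly three of the orderings.

We prove that $[Q_{q_m}]=[Q_{q'_m}]$ by induction on $m$. For every $j\geq 1$, we have
$$q_m\perp q'_j\simeq q'_m\perp q_j\simeq\varphi(c,c,c,c)\qquad\text{with }c:=2(m+j)\,,$$
and this is a Pfister form whenever $m+j$ is a power of $2$. If $m$ is a power of $2$, take $j=m$ and apply Theorem \ref{thm:Pfister}(i). Otherwise, there exists $j$ with $1\leq j<m$ such that $m+j$ is a power of $2$, and we apply Theorem \ref{thm:Pfister}(ii) together with the induction hypothesis.

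Consider now the field $k(x_1,\ldots,x_4)$. Given $s\in\bbF_2^4$, let $x^s$ be the corresponding square-free monomial. Choose a subset $T\subset\bbF_2^4$ with $8$ elements containing $0$, the four basis vectors, and $(1,1,1,1)$. Every vector of $\bbF_2^4$ is then a sum of two elements of $T$, so $T$ meets all of its translates. Set
$$q:=\langle x^s\rangle_{s\in T}\qquad\text{and}\qquad q':=\langle x^s\rangle_{s\notin T}\,.$$
Since $q\perp q'\simeq\bigotimes_{i=1}^4\langle 1,x_i\rangle$, Theorem \ref{thm:Pfister}(i) gives $[Q_q]=[Q_{q'}]$. Over $\overline{k}(\!(x_1)\!)\cdots(\!(x_4)\!)$, the monomials $x^s$ represent all the square classes, and the forms $\langle x^s\rangle$ are an $\bbF_2$-basis of the Witt ring \cite[Chap.~VI \S1]{Lam}. If $q$ and $q'$ were similar, the complement of $T$ would thus be a translate of $T$, which is impossible.\qed

\section{Proof of Theorem \ref{thm:applications-1}}
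\noindent
{\bf Proof of item (i).} Condition (a) of Theorem \ref{thm:main-1} holds, so $\deg(A')=n$. If $n$ is odd, both algebras are split and Theorem \ref{thm:applications}(i) applies. Let $n=6$. By Theorem \ref{thm:main-1}, we may assume that $A=A'$. By Theorem \ref{thm:applications}(i), we may also assume that $A$ is not split. Then $A\simeq\mathrm{M}_3(H)$ for a quaternion division algebra $H$. Let $C$ be the conic of $H$. Over $k(C)$, the two involutions are adjoint to motivically equivalent forms of dimension $6$, and these forms are similar by Theorem \ref{thm:Izhboldin}. It remains to prove the following result.

\begin{proposition}\label{prop:six}
Let $H$ be a quaternion division $k$-algebra with conic $C$. Two orthogonal involutions $\ast$ and $\ast'$ on $A=\mathrm{M}_3(H)$ which become isomorphic over $k(C)$ are isomorphic over $k$.
\end{proposition}

We need a lemma on reduced norms.

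\begin{lemma}\label{lem:norms}
Let $Y$ be a smooth conic over a field $E$, and let $B$ be a central simple $E$-algebra. Let $\sum_yn_y\,y$ be a divisor of degree zero on $Y$ such that $\ind(B_{E(y)})$ divides $n_y$ for every $y$. Then it is the divisor of a reduced norm of $B_{E(Y)}$.
\end{lemma}
\begin{proof}
Let $K_0(Y;B)$ be the Grothendieck group of coherent $B\otimes_E\mathcal{O}_Y$-modules. Consider the localization sequence
$$K_1(B_{E(Y)})\stackrel{\partial}{\longrightarrow}\bigoplus_yK_0(B_{E(y)})\stackrel{\iota}{\longrightarrow}K_0(Y;B)\longrightarrow K_0(B_{E(Y)})\longrightarrow 0\,.$$
The map $M\mapsto\dim_{E(y)}(M)/\deg(B)$ identifies $K_0(B_{E(y)})$ with $\ind(B_{E(y)})\bbZ$. In this way, the second term becomes the group of divisors which satisfy the divisibility condition, and $\partial$ becomes $b\mapsto\dv(\Nrd(b))$.

Quillen's computation of the $K$-theory of a conic, with coefficients in $B$, gives $K_0(Y;B)\simeq K_0(B)\oplus K_0(B\otimes_EH_Y)\simeq\bbZ^2$, where $H_Y$ is the quaternion algebra of $Y$; consult \cite[\S8]{Quillen} and \cite{Panin}. Hence the image of $\iota$ is infinite cyclic. The Euler characteristic $\dim_EH^0-\dim_EH^1$ takes the value $\deg(B)\deg(D)$ on $\iota(D)$. It is thus non-zero on the image of $\iota$, and therefore injective on it. So $\deg(D)=0$ implies $\iota(D)=0$, and $D$ lies in the image of $\partial$.
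\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:six}]
The involutions are adjoint to skew-hermitian forms $h$ and $h'$ of rank $3$ over $H$. Over a splitting field of $H$, Morita equivalence turns skew-hermitian forms into quadratic forms of twice the rank. It commutes with multiplication by scalars, and two choices of the equivalence differ by a scalar which does not depend on the form. Fix one choice over $F:=k(C)$, and let $q$ and $q'$ be the resulting $6$-dimensional forms. By assumption, $q'\simeq\mu q$ for some $\mu\in F^\times$.

By a theorem of Dejaiffe \cite{Dejaiffe} and of Parimala, Sridharan and Suresh \cite[Prop.~3.3]{PSS}, skew-hermitian forms over $H$ which become isometric over $F$ are isometric. It therefore suffices to find $\lambda\in k^\times$ with $q'\simeq\lambda q$, for then $h'\simeq\lambda h$.

Let $d$ be the discriminant of $\ast$, and let $E$ be the field $k(\sqrt{d})$, of degree $1$ or $2$ over $k$. The Clifford algebra of $(A_E,\ast_E)$ is a product of two central simple $E$-algebras of degree $4$. Let $B$ be one of them. We have $2[B]=[H_E]$ in $\Br(E)$; consult \cite[\S9.C]{KMRT}. Over an extension of $E(C)$ which splits $B$, the $6$-dimensional form $q$ has trivial discriminant and trivial Clifford invariant, and so it is hyperbolic. We write $\rho\colon C_E\to C$ for the projection.

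\smallskip

{\em Step 1: the divisor of $\mu$.} Let $x$ be a closed point of $C$ at which $\mu$ has odd valuation. The field $k(x)$ splits $H$, so $h$ and $h'$ give rise to quadratic forms $\phi$ and $\phi'$ over $k(x)$. The completion of $F$ at $x$ is $k$-isomorphic to $k(x)(\!(u)\!)$. Over it we have $q\simeq c\phi$ and $q'\simeq c\phi'$ with the same scalar $c$, and hence $\phi'\simeq\mu\phi$. Taking second residues shows that $\phi$ is hyperbolic. In particular, $d$ is a square in $k(x)$ and both components of $C_0(\phi)$ are split. We can therefore choose a closed point $y$ of $C_E$ with $\rho_\ast(y)=x$, and its residue field splits $B$.

Let $D$ be the sum of the chosen points $y$, one for each such $x$. Then
$$\dv(\mu)=\rho_\ast(D)+2D_0$$
for some divisor $D_0$ on $C$. All the closed points of $C$ have even degree, so $[E:k]\deg(D)=-2\deg(D_0)$ is divisible by $4$. Thus $\deg(D)$ is even. It is also divisible by $\ind(B)$, because the points of $D$ split $B$.

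\smallskip

{\em Step 2: construction of a reduced norm.} We claim that $C_E$ has a closed point $z$ such that $\ind(B_{E(z)})\leq 2$ and $2\deg(z)$ divides $\deg(D)$. If $\ind(B)\leq 2$, then $H_E$ is split, and we take for $z$ a rational point. If $\ind(B)=4$, then $B$ contains a quadratic field extension $K/E$, by Albert's theorem on division algebras of degree $4$ \cite[Chap.~XI]{Albert}. We have $\ind(B_K)=2$, so $H_K$ is split and $C_K\simeq\bbP^1_K$. Hence $C_E$ has a closed point $z$ with residue field $K$. Since $4$ divides $\deg(D)$ in this case, the claim is proved.

Let $D_1$ be the integer multiple of $z$ for which $D-2D_1$ has degree zero. By Lemma \ref{lem:norms}, there is a reduced norm $\nu$ of $B_{E(C)}$ with $\dv(\nu)=D-2D_1$.

\smallskip

{\em Step 3: conclusion.} The reduced norm $\nu$ is a product of norms from finite extensions of $E(C)$ which split $B$; consult \cite[\S2.6]{GilleSzamuely}. Hence $\nu_0:=N_{E(C)/F}(\nu)$ is a product of norms from finite extensions of $F$ over which $q$ is hyperbolic. By Scharlau's norm principle \cite[Chap.~VII \S4]{Lam}, norms of similarity factors are similarity factors, so $\nu_0q\simeq q$. Moreover,
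$$\dv(\mu/\nu_0)=2\big(D_0+\rho_\ast(D_1)\big)\,.$$
The divisor $D_0+\rho_\ast(D_1)$ has degree zero, so it is principal, as $C$ has genus zero. Consequently, $\mu=\lambda g^2\nu_0$ with $g\in F^\times$ and $\lambda\in k^\times$. This gives $q'\simeq\mu q\simeq\lambda q$, as required.
\end{proof}

\noindent
{\bf Proof of item (ii).} For even $n\geq 8$, take the quadrics of Theorem \ref{thm:applications}(ii). For $n=4$, let $C$ be the real conic without real points. As observed in \cite{Kollar,Tabuada}, the surfaces $C\times C$ and $C\times\bbP^1$ are non-isomorphic involution varieties with the same Grothendieck class.\qed

\end{document}
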